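\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lloc}{\mathbf{L}^1_{\mathrm{loc}}}

\title{A short proof of global existence for a model\\
of two-phase flow with a single interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study three conservation laws describing an isothermal fluid in which two
phases meet at a stationary interface. Amadori, Baiti, Corli and Dal Santo
proved that weak entropic solutions exist for all times if the variation of
the data lies below an explicit threshold. We give a short, self-contained
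proof of their theorem with a larger threshold: when the strength $\delta$ of
the interface tends to zero, it grows like $2/\delta$ instead of
$2\log(1/\delta)$. The proof uses Glimm's scheme and a functional made of the
shock strengths and the trace of one Riemann invariant at the interface.
\end{abstract}

\section{Introduction}

This paper is about the system
\begin{equation}\label{eq:system}
\left\{
\begin{array}{ll}
v_t-u_x&=0\,,\\
u_t+p(v,\lambda)_x&=0\,,\\
\lambda_t&=0\,,
\end{array}
\right.
\qquad\qquad p(v,\lambda)=\frac{a^2(\lambda)}{v}\,,
\end{equation}
for $x\in\R$ and $t>0$. The unknowns are the specific volume $v$, the velocity
$u$ and the mass fraction $\lambda$ of vapor. The state $U=(v,u,\lambda)$
belongs to $\Omega=(0,+\infty)\times\R\times[0,1]$, and
$a\in\mathbf{C}^1([0,1])$ is a given positive function. The initial data
contain two phases:
\begin{equation}\label{eq:data}
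U(x,0)=U_o(x)=\bigl(v_o(x),u_o(x),\lambda_o(x)\bigr)\,,\qquad
\lambda_o(x)=\begin{cases}\lambda_\ell&\text{if }x<0\,,\\
\lambda_r&\text{if }x>0\,.\end{cases}
\end{equation}

The system comes from a model of Fan \cite{Fan}. For constant $\lambda$,
Nishida \cite{Nishida} obtained global solutions for all data of bounded
variation by means of Glimm's scheme \cite{Glimm}. For variable $\lambda$,
large solutions were constructed by front tracking in \cite{AC} and, through a
decomposition of shocks into paths, in \cite{AsC}. A Glimm scheme for
two-phase flow had been used in \cite{Peng}.

For the data \eqref{eq:data}, Amadori, Baiti, Corli and Dal Santo \cite{ABCD}
proved global existence under an explicit condition that allows interfaces of
any strength. They later treated two interfaces and enlarged the threshold
\cite{drop,bubble}; see also \cite{DalSanto}. The proof in \cite{ABCD} is by
front tracking. It needs two Riemann solvers, non-physical waves, a separate
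estimate for each pattern of interaction, a bound on the number of fronts and
a decay estimate for waves of high generation.

Our purpose is to prove the main theorem of \cite{ABCD} without any of these.
We use Glimm's scheme, in which several waves interact at once. The proof is
short for the following reasons:
\begin{itemize}
\item[-] one inequality, \eqref{eq:key}, valid for any finite sequence of
waves, gives all the interaction estimates, with no list of wave patterns;
\item[-] the only rarefactions that have to be controlled enter the functional
through the trace of a Riemann invariant at the interface;
\item[-] shock curves are continued by straight lines beyond a critical
strength, so the estimates need no assumption on the size of the waves.
\end{itemize}

Several ingredients are borrowed. Measuring shocks by Riemann invariants and
counting only shocks is Nishida's idea \cite{Nishida}. Weighted versions of the
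variation appear in \cite{AG,AC}. The extra weight on waves approaching the
interface, and the critical strength at which a damping coefficient equals
$1/(1+\delta)$, come from \cite{ABCD}. Functionals that treat the two sides of
the interface differently are used in \cite{drop,bubble}, and \cite{drop}
remarks that Riemann coordinates improve the condition on the data. The
consistency argument is Glimm's. To our knowledge, the functional
\eqref{eq:F} and the proof of Proposition~\ref{prop:phase} are new.

Section~\ref{sec:main} contains the statement. Waves are described in
Section~\ref{sec:RP} and the scheme in Section~\ref{sec:scheme}.
Section~\ref{sec:inter} is the core of the paper and bounds the variation. In
Section~\ref{sec:conv} we pass to the limit and compare the thresholds.

\section{Main Result}\label{sec:main}

Let $a_\ell=a(\lambda_\ell)$, $a_r=a(\lambda_r)$, $p_o=p(v_o,\lambda_o)$ and
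\[
\delta=2\,\frac{|a_r-a_\ell|}{a_r+a_\ell}\in[0,2)\,,\qquad
V=\tv(\log p_o)+\frac{\tv(u_o)}{\min\{a_\ell,a_r\}}\,.
\]
Thus $\delta$ is the number $|\delta_2|$ of \cite{ABCD}. For $r\in(0,2)$ define
$m=m(r)>0$ by $\cosh m=1+2/r$, and put
\begin{equation}\label{eq:K}
K(r)=\frac{2m}{(1+r)^2}\,,\qquad
K_*(r)=\frac{2}{2+r}\Bigl((1+r)\,m+(1-r)\sinh m\Bigr)\,.
\end{equation}
The function $K$ is the explicit threshold of \cite{ABCD}. Since $m$ decreases
from $+\infty$ to $\log(2+\sqrt3)$, $K$ is strictly decreasing, with
$K(0+)=+\infty$ and $K(2-)=\frac29\log(2+\sqrt3)$.

An \emph{entropy pair} consists of $\eta,\psi\in\mathbf{C}^1(\Omega)$ such that
$\eta$ is convex in $(v,u)$ and $D\psi=D\eta\,Df$, where $f=(-u,p,0)$. An
example is $\eta=u^2/2-a^2\log v$, $\psi=up$. A \emph{weak entropic solution}
is a function $U$, continuous in $t$ with values in $\Lloc$, such that
$U(\cdot,0)=U_o$ and
\begin{equation}\label{eq:entropy}
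\eta(U)_t+\psi(U)_x\le0
\end{equation}
in distributions for every entropy pair. The pairs $\pm(v,-u)$, $\pm(u,p)$ and
$\pm(\lambda,0)$ show that \eqref{eq:entropy} contains the equations
\eqref{eq:system}.

\begin{theorem}\label{thm:main}
Assume that either $\delta=0$ and $V<+\infty$, or $\delta>0$ and
\begin{equation}\label{eq:hyp}
V\le K_*(\delta)\,.
\end{equation}
Then \eqref{eq:system}, \eqref{eq:data} has a weak entropic solution for
$t\in[0,+\infty)$, with values in a compact subset of $\Omega$. For every
$t\ge0$,
\begin{equation}\label{eq:tv}
\max\left\{\tv\bigl(\log p(\cdot,t)\bigr),\,
\frac{\tv\bigl(u(\cdot,t)\bigr)}{\min\{a_\ell,a_r\}}\right\}
\le C_o:=\Bigl(1+24\,\frac{2+\delta}{2-\delta}\Bigr)V\,,
\end{equation}
and $\tv\bigl(v(\cdot,t),u(\cdot,t)\bigr)\le C$ with $C$ independent of $t$.

Moreover $K_*>K$ on $(0,2)$, so these conclusions hold whenever $V<K(\delta)$.
\end{theorem}

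The last assertion is \cite[Theorem 2.1]{ABCD}. The lower bound on $v_o$
assumed there follows from $V<+\infty$.

\begin{remark}
If $\delta>0$, then $C_o$ is bounded by a function of $\delta$ alone. The
constant $C$ depends only on $C_o$, $a_\ell$, $a_r$ and $\inf p_o$. In
\cite{ABCD} it is written $C(\delta_2)$, but it must also depend on the scale
of the data: multiplying $v_o$ by a constant multiplies $\tv(v_o)$ and changes
neither $\delta$ nor $V$.
\end{remark}

\section{The Riemann problem and chains of waves}\label{sec:RP}

The symmetry $(x,u)\mapsto(-x,-u)$ exchanges the phases, so we assume
$a_\ell\le a_r$. We write $z^\pm=\max\{\pm z,0\}$. The symbol $[\,\cdot\,]$
denotes a right value minus a left value, and always $\{i,j\}=\{1,3\}$. A state
is determined by its phase and by $(u,q)$, where $q=\log p$. Its Riemann
invariants are
\[
w_1=\frac ua-q\,,\qquad w_3=\frac ua+q\,.
\]

The characteristic speeds are $-p/a$, $0$ and $p/a$. The \emph{phase wave} is
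the stationary jump from $\lambda_\ell$ to $\lambda_r$ with $[u]=[q]=0$. Inside
one phase, $w_i$ increases and $w_j$ is constant along an $i$-rarefaction. The
Rankine--Hugoniot conditions give $[u]^2=-[p][v]$. Hence the Lax shocks,
parametrized by $\eps>0$, are
\[
[u]=-2a\sinh\eps\,,\qquad [q]=\pm2\eps\,,\qquad
\text{with speed }\ \sigma=\mp\sqrt{p_-p_+}/a\,,
\]
where the upper signs refer to the first family and $p_-$, $p_+$ are the side
pressures. Across an $i$-shock we therefore have $[w_i]=-s$ and $[w_j]=-g(s)$,
where
\[
s=2\sinh\eps+2\eps\,,\qquad g(s)=2\sinh\eps-2\eps\,,\qquad
g'(s)=\frac{\cosh\eps-1}{\cosh\eps+1}\,.
\]
So $g$ is convex on $[0,+\infty)$, with $g(0)=0$ and $0\le g'<1$. Set
\[
c=\frac1{1+\delta}\,,\qquad\text{so that}\qquad 1-c=\delta c\,.
\]
If $\delta>0$, let $M=2\sinh m+2m$ with $m=m(\delta)$, so that $g'(M)=c$. Let
$G=g$ on $[0,M]$ and $G(s)=g(M)+c(s-M)$ for $s>M$. If $\delta=0$, let
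$M=+\infty$ and $G=g$. In both cases $G$ is convex, $G(0)=0$ and
$0\le G'\le c$. Consequently
\begin{equation}\label{eq:G}
G(s)+G(s')\le G(s+s')\,,\qquad G(s)-G(s')\le c\,(s-s')^+\,.
\end{equation}

From now on, an \emph{$i$-wave of size} $\alpha\in\R$ is a pair of states in
the same phase with
\begin{equation}\label{eq:wave}
[w_i]=\alpha\,,\qquad [w_j]=-G(\alpha^-)\,.
\end{equation}
It is a rarefaction if $\alpha\ge0$, and a shock of \emph{strength} $\alpha^-$
if $\alpha<0$. Shocks of strength at most $M$ are Lax shocks. The stronger ones
are an algebraic device, and we shall prove that they never occur. With
$H(\alpha)=\frac12(\alpha-G(\alpha^-))$ and
$P(\alpha)=\frac12(\alpha+G(\alpha^-))$, formula \eqref{eq:wave} reads
\begin{equation}\label{eq:jumps}
[u]=a\,H(\alpha)\,,\qquad
[q]=\begin{cases}-P(\alpha)&\text{if }i=1\,,\\
\phantom{-}P(\alpha)&\text{if }i=3\,.\end{cases}
\end{equation}

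\begin{proposition}\label{prop:RP}
Let $U_-$, $U_+$ lie in the same phase, or in the left and the right phase
respectively. They are joined in exactly one way by a $1$-wave, the phase wave
if the phases differ, and a $3$-wave. If no shock is stronger than $M$, these
waves form a self-similar solution of \eqref{eq:system} that satisfies
\eqref{eq:entropy}.
\end{proposition}

\begin{proof}
The two sizes must solve
\[
P(\alpha_3)-P(\alpha_1)=q_+-q_-\,,\qquad
a_-H(\alpha_1)+a_+H(\alpha_3)=u_+-u_-\,.
\]
Both $H$ and $P$ are increasing homeomorphisms of $\R$. (For $P$, use
$G'\le c<1$ if $\delta>0$, and $s-g(s)=4\eps$ if $\delta=0$.) The first equation
makes $\alpha_3$ an increasing homeomorphic function of $\alpha_1$. The second
then has a unique solution, which depends continuously on the states.

The entropy inequality is classical \cite{Lax}. It is an equality in
rarefactions. It is also an equality at the phase wave, because $f$, and hence
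$\psi$, is constant on curves where $u$ and $p$ are constant. Along a shock
curve with left state $W_-$ and right state $W(\eps)$, the speed $\sigma$
decreases, and differentiating $[f]=\sigma[W]$ gives
\[
\frac{d}{d\eps}\bigl([\psi]-\sigma[\eta]\bigr)
=\sigma'\,\bigl(\eta(W_-)-\eta(W)-D\eta(W)(W_--W)\bigr)\le0\,.
\]
Hence $[\psi]-\sigma[\eta]\le0$.
\end{proof}

A \emph{chain} is a finite sequence of waves, each starting from the state at
which the previous one ends. The families may come in any order, and the phase
wave occurs at most once. The \emph{resolution} of a chain is the chain that
Proposition~\ref{prop:RP} associates with its two end states.

\section{Approximate solutions}\label{sec:scheme}

Fix $h>0$ and a sequence $\theta=(\theta_n)_{n\ge1}$ in $(0,1)$. With $C_o$ as
in \eqref{eq:tv}, set
\[
\Lambda=\frac{e^{C_o}\sup p_o}{a_\ell}\,,\qquad t_n=\frac{nh}{3\Lambda}\,,
\qquad I_k=[kh,(k+1)h)\,.
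\]
Functions of $x$ are taken right-continuous. We define an approximate solution
$U^h$, with $\lambda^h=\lambda_o$, by Glimm's scheme on a fixed grid.

\begin{enumerate}[\em (i)]
\item At $t=0$, on $I_k$, we give $(u,q)$ the value of $(u_o,\log p_o)$ at the
endpoint of $I_k$ closer to the origin. If that endpoint lies outside
$[-1/h,1/h]$, we use the nearest point of this interval instead. The resulting
pair $(u,q)$ has finitely many jumps and \emph{no jump at $x=0$}. The
variations of $u$ and $q$ do not exceed those of $u_o$ and $\log p_o$, and
$U^h(\cdot,0)\to U_o$ in $\Lloc$ as $h\to0$.

\item Once $U^h(\cdot,t_n)$ is known, we apply Proposition~\ref{prop:RP} at
each of its jumps. Read from left to right, the waves obtained form a chain
$\Gamma_n$. Suppose that
\begin{equation}\label{eq:ok}
\text{all shocks of $\Gamma_n$ have strength $\le M$ and all speeds lie in
$[-\Lambda,\Lambda]$.}
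\end{equation}
Then the waves travel at most $h/3$ before time $t_{n+1}$, and they define an
exact solution $U^h$ of \eqref{eq:entropy} for $t_n\le t<t_{n+1}$.

\item For $x\in I_k$ we set
$U^h(x,t_{n+1})=U^h\bigl((k+\theta_{n+1})h,\,t_{n+1}-\bigr)$.
\end{enumerate}

Condition \eqref{eq:ok} is verified in Proposition~\ref{prop:global}. If a
sampling point falls inside a rarefaction, we regard that wave as two
consecutive rarefactions. The sampling points then cut $\Gamma_n$ into
consecutive subchains, and \emph{$\Gamma_{n+1}$ is obtained by replacing each
subchain with its resolution}. In particular, all the chains $\Gamma_n$ have
the same end states.

\section{Interactions}\label{sec:inter}

For a chain $\Gamma$, let $S_i(\Gamma)$ be the total strength of its $i$-shocks
and let $S=S_1+S_3$. Let $J_i(\Gamma)$ be the sum of the jumps of $w_i$ across
its $1$- and $3$-waves, the phase wave being left out. Denote by $\Gamma^\ell$
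and $\Gamma^r$ the parts of $\Gamma$, possibly empty, that lie in the left and
in the right phase. Our functional is
\begin{equation}\label{eq:F}
F(\Gamma)=S(\Gamma)
+\delta\Bigl(S_3(\Gamma^\ell)+S_1(\Gamma^r)+J_3(\Gamma^\ell)\Bigr)\,.
\end{equation}
The first two terms in the bracket count the shocks that approach the
interface. For $\Gamma=\Gamma_n$, the third is the trace of $w_3$ at $x=0-$
minus a constant. Clearly $F$ is additive under concatenation of chains, and it
does not change when a rarefaction is split.

Summing \eqref{eq:wave} over a chain and using the first inequality in
\eqref{eq:G}, we obtain
\begin{equation}\label{eq:key}
J_i(\Gamma)\ge-S_i(\Gamma)-G\bigl(S_j(\Gamma)\bigr)\,.
\end{equation}
Equality holds if $\Gamma$ is a resolution whose $i$-wave is a shock.

In what follows $\Gamma$ is an arbitrary chain, $\Gamma'$ is its resolution and
\[
d_i=S_i(\Gamma')-S_i(\Gamma)\,.
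\]
If $\Gamma$ contains the phase wave, $\Delta u$ and $\Delta q$ denote the values
of $u$ and $q$ at the phase wave of $\Gamma'$ minus those at the phase wave of
$\Gamma$.

\begin{lemma}\label{lem:d}
Let $\kappa=(1/a_\ell-1/a_r)\,\Delta u$ if $\Gamma$ contains the phase wave, and
$\kappa=0$ otherwise. Then
\begin{equation}\label{eq:d}
d_i^+\le c\,d_j^-+\kappa^-\,.
\end{equation}
\end{lemma}

\begin{proof}
The jumps of $w_i$ along $\Gamma$ and along $\Gamma'$ have the same sum, since
the end states agree. The jump across a phase wave is $(1/a_r-1/a_\ell)u$.
Hence $J_i(\Gamma')=J_i(\Gamma)+\kappa$.

We may assume $d_i>0$, so that the $i$-wave of $\Gamma'$ is a shock. By
\eqref{eq:key},
\[
-S_i(\Gamma')-G\bigl(S_j(\Gamma')\bigr)=J_i(\Gamma)+\kappa
\ge-S_i(\Gamma)-G\bigl(S_j(\Gamma)\bigr)+\kappa\,.
\]
Thus $d_i\le G(S_j(\Gamma))-G(S_j(\Gamma'))-\kappa\le c\,d_j^-+\kappa^-$ by
\eqref{eq:G}.
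\end{proof}

\subsection{Interactions with the phase wave}

\begin{proposition}\label{prop:phase}
If $\Gamma$ contains the phase wave, then $F(\Gamma')\le F(\Gamma)$.
\end{proposition}

\begin{proof}
Since the end states are fixed,
\[
X:=J_3(\Gamma'^{\,\ell})-J_3(\Gamma^\ell)=\Delta q+\frac{\Delta u}{a_\ell}\,,
\qquad
Y:=J_1(\Gamma'^{\,r})-J_1(\Gamma^r)=\Delta q-\frac{\Delta u}{a_r}\,.
\]
The definition of $\delta$ gives $2\kappa=\delta(X-Y)$. Add the two
inequalities \eqref{eq:d}, subtract $d_1^-+d_3^-$ and use $1-c=\delta c$ to get
\begin{equation}\label{eq:sum}
d_1+d_3\le\delta\Bigl((Y-X)^+-c\,d_1^--c\,d_3^-\Bigr)\,.
\end{equation}
The chain $\Gamma'^{\,\ell}$ is a single $1$-wave, so
$J_3(\Gamma'^{\,\ell})=-G(S_1(\Gamma'))$. We apply \eqref{eq:key} to
$\Gamma^\ell$, recall that $S_1(\Gamma^\ell)\le S_1(\Gamma)$, and find
\[
X\le S_3(\Gamma^\ell)+G\bigl(S_1(\Gamma)\bigr)-G\bigl(S_1(\Gamma')\bigr)
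\le S_3(\Gamma^\ell)+c\,d_1^-=:A\,.
\]
The same argument on the right gives $Y\le S_1(\Gamma^r)+c\,d_3^-=:B$. No shock
of $\Gamma'$ approaches the interface, so by \eqref{eq:sum}
\[
F(\Gamma')-F(\Gamma)
=d_1+d_3+\delta\bigl(X-S_3(\Gamma^\ell)-S_1(\Gamma^r)\bigr)
\le\delta\bigl(\max\{X,Y\}-A-B\bigr)\,.
\]
The right side is nonpositive, because $X\le A$, $Y\le B$ and $A,B\ge0$.
\end{proof}

\subsection{Interactions inside one phase}

\begin{proposition}\label{prop:inside}
If $\Gamma$ lies in one phase, then $F(\Gamma')\le F(\Gamma)$.
\end{proposition}

\begin{proof}
Let $i=3$ in the left phase and $i=1$ in the right phase. Since
$J_3(\Gamma')=J_3(\Gamma)$, we have $F(\Gamma')-F(\Gamma)=(1+\delta)d_i+d_j$.
Multiplying by $c$ gives
\[
d_i+c\,d_j=(d_i^+-c\,d_j^-)+(c\,d_j^+-d_i^-)\,.
\]
Both terms are nonpositive, by \eqref{eq:d} with $\kappa=0$ and by $c\le1$.
\end{proof}

\subsection{Decrease of $F$ and bounds on the variation}

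\begin{proposition}\label{prop:global}
Under the assumptions of Theorem~\ref{thm:main}, $U^h$ is defined for all
$t\ge0$ and satisfies \eqref{eq:tv}, for every $h$ and $\theta$.
\end{proposition}

\begin{proof}
Suppose that $\Gamma_0,\dots,\Gamma_n$ have been constructed. We prove that
$\Gamma_n$ satisfies \eqref{eq:tv} and \eqref{eq:ok}; the proposition then
follows by induction. By Propositions~\ref{prop:phase} and \ref{prop:inside},
$F(\Gamma_n)\le F(\Gamma_0)$.

\smallskip\noindent\emph{Upper bound for $F(\Gamma_0)$.}
At $x=0$ there is only the phase wave, which contributes nothing. At any other
jump put $\omega=|[q]|+|[u]|/a_\ell$, so that $|[w_i]|\le\omega$. From
$[w_i]=\alpha_i-G(\alpha_j^-)\le\alpha_i$ we get
$\alpha_i^-\le[w_i]^-\le\omega$. The contribution of this jump to $F$ is
\[
\alpha_1^-+\alpha_3^-+\delta\,\alpha_1^-\quad\text{if }x>0\,,\qquad
\alpha_1^-+\alpha_3^-+\delta\bigl(\alpha_3^-+[w_3]\bigr)\quad\text{if }x<0\,.
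\]
Since $\alpha_3^-+[w_3]\le[w_3]^+$, both are at most $(2+\delta)\omega$. Hence
$F(\Gamma_0)\le(2+\delta)V$.

\smallskip\noindent\emph{Lower bound for $F(\Gamma_n)$.}
Write $S=S(\Gamma_n)$ and $\Phi(s)=s-\delta G(s)$. Inequality \eqref{eq:key}
gives $S_3(\Gamma_n^\ell)+J_3(\Gamma_n^\ell)\ge-G(S)$. Therefore
\[
\Phi(S)\le F(\Gamma_n)\le(2+\delta)V\,.
\]
Now $\Phi(0)=0$ and $\Phi'\ge1-\delta c=c$, so
$S\le(1+\delta)(2+\delta)V\le12V$. If $\delta>0$, then
\[
\Phi(M)=2(\sinh m+m)-2\delta(\sinh m-m)=(2+\delta)K_*(\delta)\ge(2+\delta)V
\]
by \eqref{eq:hyp}. Since $\Phi$ is strictly increasing, $S\le M$. If $\delta=0$
this is trivial.

\smallskip\noindent\emph{Variation and speeds.}
By \eqref{eq:jumps}, $u$ decreases along $\Gamma_n$ only at shocks, and by at
most $a_rS$ in total. Its net increment is that of $\Gamma_0$, which is at most
$\tv(u_o)$. Also $|[q]|\le|[u]|/a_\ell$ across every wave, and $u$, $q$ are
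monotone inside rarefactions. So, along $\Gamma_n$,
\[
\tv(q)\le\frac{\tv(u)}{a_\ell}\le\frac{\tv(u_o)+2a_rS}{a_\ell}
\le\Bigl(1+24\,\frac{a_r}{a_\ell}\Bigr)V=C_o\,.
\]
The leftmost value of $q$ is a value of $\log p_o$. Hence
$p\le e^{C_o}\sup p_o$, and all speeds lie in $[-\Lambda,\Lambda]$.
\end{proof}

\section{Convergence and consistency of the scheme}\label{sec:conv}

What remains is the standard argument of Glimm \cite{Glimm}, which we include
for completeness. Constants $C$ do not depend on $h$, $\theta$ or $t$.

By \eqref{eq:tv} and the constancy of the leftmost state, all the functions
$U^h$ take values in one compact box $\mathcal B\subset\Omega$. In particular
$v^h=a^2e^{-q^h}\le\bar v:=a_r^2e^{C_o}/\inf p_o$, and
$\tv(v^h(\cdot,t))\le\bar v(1+C_o)$.

Every value of $U^h$ on $I_k\times[t_{n-1},t_n]$ is also a value of
$U^h(\cdot,t_n-)$ on $I_k$. Summing the oscillations over the cells gives
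\begin{equation}\label{eq:osc}
\sum_k\ \operatorname*{osc}_{I_k\times[t_{n-1},t_n]}U^h\le C\,,
\end{equation}
and consequently
\begin{equation}\label{eq:lip}
\|U^h(\cdot,t)-U^h(\cdot,t')\|_{\mathbf L^1}\le C\,(|t-t'|+h)\,.
\end{equation}

\subsection{Control of the sampling error}

For $\eta\in\mathbf C^1(\mathcal B)$ and $\varphi\in\mathbf C^1_c(\R^2)$, define
\[
E^h(\eta,\varphi)=\sum_{n\ge1}\int_\R
\Bigl(\eta\bigl(U^h(x,t_n)\bigr)-\eta\bigl(U^h(x,t_n-)\bigr)\Bigr)
\varphi(x,t_n)\,dx\,.
\]

\begin{lemma}\label{lem:sampling}
There is a sequence $\theta$ such that $E^h(\eta,\varphi)\to0$ along
$h=2^{-\nu}$, $\nu\to\infty$, for all $\eta$ and $\varphi$.
\end{lemma}

\begin{proof}
If $\varphi$ vanishes for $t\ge T$, the sum has at most $3\Lambda T/h$ nonzero
terms. By \eqref{eq:osc}, each is bounded by
$Ch\|\eta\|_{\mathbf C^1}\|\varphi\|_\infty$. Thus
$|E^h|\le CT\|\eta\|_{\mathbf C^1}\|\varphi\|_\infty$. By bilinearity and
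density it suffices to treat countably many pairs $(\eta,\varphi)$. We take the
$\theta_n$ independent and uniformly distributed, and prove almost sure
convergence for one fixed pair, on which $C$ may now depend.

Replace $\varphi(x,t_n)$ by $\varphi(kh,t_n)$ on each $I_k$. By \eqref{eq:osc}
this changes each term by at most $Ch^2$, and hence $E^h$ by at most $Ch$. The
$n$-th term becomes
\[
E_n=\sum_k\varphi(kh,t_n)\left(h\,\eta\bigl(U^h((k+\theta_n)h,t_n-)\bigr)
-\int_{I_k}\eta\bigl(U^h(x,t_n-)\bigr)\,dx\right).
\]
The profile $U^h(\cdot,t_n-)$ depends only on $\theta_1,\dots,\theta_{n-1}$. So
$E_n$ is a Borel function of $\theta_1,\dots,\theta_n$ with zero mean in
$\theta_n$, and the $E_n$ are orthogonal. Since $|E_n|\le Ch$, the expectation
of $(\sum_nE_n)^2$ is at most $Ch$. This is summable along $h=2^{-\nu}$, so
$\sum_nE_n\to0$ almost surely.
\end{proof}

\subsection{End of the proof and comparison of the thresholds}

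\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\theta$ as in Lemma~\ref{lem:sampling}. By Helly's theorem at rational
times and by \eqref{eq:lip}, a subsequence of $U^{2^{-\nu}}(\cdot,t)$ converges
in $\Lloc$ for every $t\ge0$. The limit $U$ takes values in $\mathcal B$, is
Lipschitz continuous in $t$ for the $\mathbf L^1$ distance, and equals $U_o$ at
$t=0$. The bounds on the variation pass to $U$ by lower semicontinuity.

Let $(\eta,\psi)$ be an entropy pair and $\varphi\ge0$. Since $U^h$ satisfies
\eqref{eq:entropy} in each strip $t_n<t<t_{n+1}$, summation over the strips
gives
\[
\int_0^{\infty}\!\!\int_\R\bigl(\eta(U^h)\varphi_t+\psi(U^h)\varphi_x\bigr)\,dx\,dt
+\int_\R\eta\bigl(U^h(x,0)\bigr)\varphi(x,0)\,dx\ge-E^h(\eta,\varphi)\,.
\]
By dominated convergence and Lemma~\ref{lem:sampling}, $U$ satisfies
\eqref{eq:entropy}.

Finally, we show that
\begin{equation}\label{eq:compare}
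K_*(r)>\frac{2m}{1+r}>K(r)\,,\qquad 0<r<2\,.
\end{equation}
The second inequality is obvious. If $r\le1$, then $\sinh m\ge m$ gives
$K_*(r)\ge4m/(2+r)>2m/(1+r)$. If $r>1$, we use
\[
\sinh m=2\tanh(m/2)\cosh^2(m/2)<m\,\frac{1+r}{r}
\]
and obtain $K_*(r)>\dfrac{2(1+r)m}{r(2+r)}>\dfrac{2m}{1+r}$.
\end{proof}

The middle term of \eqref{eq:compare} is the improved threshold of
\cite{drop,bubble}. A variant in \cite{drop} weights the variation differently
in the two phases; we do not claim to contain that variant.

As $r\to0$ we have $K_*(r)\sim2/r$, whereas both earlier thresholds are
asymptotic to $2\log(1/r)$. For weak interfaces, \eqref{eq:hyp} is therefore a
bound on the product $\delta V$, of the same form as the condition of Nishida
and Smoller \cite{NS} for isentropic gases. At the other end,
$K_*(2-)=\frac12\bigl(3\log(2+\sqrt3)-\sqrt3\bigr)\approx1.11$, while
$K(2-)\approx0.29$. The question raised in \cite{ABCD}, whether global
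solutions exist for all data of bounded variation, is not settled here.

\end{document}
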